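\documentclass[reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{assumption}[lemma]{Assumption}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\hX}{\widehat{X}}
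\newcommand{\hK}{\widehat{K}}
\newcommand{\hk}{\widehat{k}}

\begin{document}

\title[A short proof of H\"older convergence]{A short proof of H\"older
convergence for Markovian approximations of stochastic Volterra equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Corneille, Kirchner and Pezzoli
Frigerio that sinc-Markovian approximations of fractional stochastic
Volterra equations converge in H\"older norms at the rate
$e^{-a\sqrt{N}}$, where $N$ is the number of nodes. The scheme, the rate
and the range of exponents are unchanged. There are two steps. First, a
Volterra kernel is a path in $L^1\times L^2$, and a doubling argument
shows that the solution depends on this path in a locally Lipschitz way,
in H\"older norms. Second, the quadrature error becomes monotone when a
small multiple of the fractional kernel is added to it, so that its size
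controls its increments. The proof needs neither Volterra resolvents nor
Sobolev estimates of the quadrature error. The first step also covers
non-convolution kernels.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background and motivation}

Models with memory, such as those of rough volatility, are often written
as stochastic Volterra equations
\begin{equation}\label{eq:SVE}
  X_t = X_0 + \int_0^t K_1(t,u)\,b(X_u)\dd u
            + \int_0^t K_2(t,u)\,\sigma(X_u)\dd W_u .
\end{equation}
The main example has the fractional kernels $K_j(t,u)=k^{H_j}(t-u)$, where
\begin{equation}\label{eq:frac}
  k^H(t) := \frac{t^{H-1/2}}{\Gamma(H+1/2)},
  \qquad H_1\in\bigl(-\tfrac12,\tfrac12\bigr),
  \quad H_2\in\bigl(0,\tfrac12\bigr).
\end{equation}
Its solution is in general not a Markov process. If each kernel is
replaced by a finite sum of exponentials, then \eqref{eq:SVE} reduces to
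a finite system of stochastic differential equations, whose output $\hX$
is called a \emph{Markovian approximation} of $X$. Since these models are
chosen for the roughness of their paths, it is natural to measure
$X-\hX$ in H\"older norms.

\subsection{Previous work}

For well-posedness of \eqref{eq:SVE} with Lipschitz coefficients we refer
to Zhang~\cite{Zhang}. Markovian approximations go back to Carmona and
Coutin~\cite{CC} and were developed in \cite{AE,AK,BB,Harms}. Alfonsi and
Kebaier \cite[Theorem~3.1]{AK} bounded the mean-square error at a fixed
time by the $L^2$-distance of the kernels, and Bayer and Breneis~\cite{BB}
obtained rates of the form $e^{-a\sqrt N}$ by Gaussian quadrature.
Fixed-time estimates for non-convolution kernels and law-dependent
coefficients are given by Bergerhausen and Pr\"omel~\cite{BP}.

Convergence in H\"older norms is due to Corneille, Kirchner and Pezzoli
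Frigerio \cite[Theorems~3.15 and~5.11]{CKP}, and we know of no other
proof. They establish uniform moment bounds and a fixed-time error bound
by means of a Gr\"onwall inequality, which rests on Volterra resolvents,
and then estimate the increments of $X-\hX$. This leaves the increments
of the kernel error $k-\hk$. As that function need not be monotone, they
control it through its derivative, which requires a second quadrature
analysis in Sobolev norms.

The quadrature in \cite{CKP} is the trapezoidal rule in a logarithmic
variable. Beylkin and Monz\'on \cite[Section~2]{BM} showed by Poisson
summation that the untruncated rule has a uniformly small relative error
on $(0,\infty)$; see also McLean \cite[Theorem~1]{McLean}.

\subsection{Contributions}

We reprove the main result of \cite{CKP}, that is, its Theorem~5.11
together with the endpoint case in its Theorem~5.7, as
Theorem~\ref{thm:main}. The proof rests on two observations.

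Firstly, the argument is shorter if increments are estimated first. We
regard $t\mapsto(K_1(t,\cdot),K_2(t,\cdot))$ as a path in
$L^1\times L^2$. The hypotheses on the kernels then say that this path is
H\"older continuous, and an increment of $X$ is an increment of the path
paired with the coefficients. It follows that moment bounds at most
double over a short time step (Lemma~\ref{lem:doubling}). Two
applications of this fact give
\[
  \|X-\hX\|_{C^\beta([0,T];L^p(\Omega))}
  \le C\,\|K-\hK\|_{C^\beta([0,T];L^1\times L^2)},
\]
see Theorem~\ref{thm:stab}. The kernels need not be of convolution type,
monotone, or dominated by a common kernel. The general comparison results
\cite[Theorems~3.8 and~3.15]{CKP} follow in a few lines
(Remark~\ref{rem:C0} and Corollary~\ref{cor:conv}).

Secondly, monotonicity of the kernel error can be restored. For an $\eps$
of the size of the desired error, both terms on the right-hand side of
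\[
  k-\hk = \bigl((1+\eps)k-\hk\bigr)-\eps k
\]
are non-negative and non-increasing. The increments of such functions are
bounded by their mass near the origin, and the kernel estimate reduces to
two geometric series (Theorem~\ref{thm:sinc}). The same argument gives
the bound on $\hk$ that makes all constants uniform. It takes the place
of \cite[Lemma~4.2, Theorem~4.3, Propositions~5.6 and~5.10]{CKP}.

We have not found this second observation, or Theorem~\ref{thm:stab} in
its stated generality, in the literature. The other ingredients are
known. The splitting \eqref{eq:split} is the usual one \cite{AK,CKP}.
Absorption on short intervals and localization by stopping are classical
for Volterra equations, see \cite[Chapter~9]{GLS} and \cite{ALP};
exponential weights, as in \cite{LHH}, are an alternative to the former.
Lemma~\ref{lem:mono} is essentially \cite[Lemma~A.4]{CKP}, and
Proposition~\ref{prop:BM} is the estimate from \cite{BM,McLean}. Both are
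proved below. Beyond textbook analysis and It\^o integration, we quote
only the Burkholder--Davis--Gundy and Kolmogorov--Chentsov inequalities,
which are also used in \cite{CKP}.

\subsection{Outline}

Section~\ref{sec:prelim} fixes the setting. The probabilistic step is
carried out in Section~\ref{sec:stab} and the deterministic step in
Section~\ref{sec:sinc}. Section~\ref{sec:markov} combines them, and ends
with a supplement that removes the loss of $1/p$ in the pathwise H\"older
exponent. The two quoted inequalities are stated in
Appendix~\ref{app:ineq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

We fix $T\in(0,\infty)$ and a filtered probability space
$(\Omega,\cF,(\cF_t),\bbP)$ that satisfies the usual conditions and
carries a $d$-dimensional $(\cF_t)$-Brownian motion $W$. Euclidean and
Frobenius norms are written $|\cdot|$, and $\|\cdot\|_p$ is the norm of
$L^p(\Omega)$. For a map $f$ from $[0,T]$ to a normed space and
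$\beta\in[0,1]$, let
\[
  [f]_\beta := \sup_{0\le s<t\le T}\frac{\|f(t)-f(s)\|}{(t-s)^\beta},
  \qquad
  \|f\|_{C^0} := \sup_{0\le t\le T}\|f(t)\|,
\]
and $\|f\|_{C^\beta}:=\|f\|_{C^0}+[f]_\beta$ for $\beta>0$. If $f(0)=0$
and $0\le\beta\le\alpha\le1$, then
\begin{equation}\label{eq:norms}
  \|f\|_{C^0}\le T^\beta[f]_\beta,\qquad
  \|f\|_{C^\beta}\le(1+T^\beta)[f]_\beta,\qquad
  [f]_\beta\le T^{\alpha-\beta}[f]_\alpha .
\end{equation}
It is therefore enough to estimate seminorms. When a process $Y$ is
regarded as a map into $L^p(\Omega)$, we write $[Y]_{\beta,p}$ for its
seminorm.

\subsection{Definitions and setting}

Let $E:=L^1(0,T)\times L^2(0,T)$, with
$\|f\|_E:=\|f_1\|_{L^1}+\|f_2\|_{L^2}$.

\begin{definition}
A \emph{kernel} is a map $K\colon[0,T]\to E$,
$K(t)=(K_1(t,\cdot),K_2(t,\cdot))$, such that $K(t)$ vanishes a.e.\ on
$(t,T)$ for every $t$. In particular, $K(0)=0$. A \emph{solution with
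kernel $K$} is a continuous adapted $\bbR^m$-valued process $X$ that
satisfies \eqref{eq:SVE} almost surely, for each $t\in[0,T]$.
\end{definition}

The following assumption is in force throughout.

\begin{assumption}\label{ass:coef}
The map $F:=(b,\sigma)\colon\bbR^m\to\bbR^m\times\bbR^{m\times d}$ is
Lipschitz continuous with constant $L>0$. All solutions have the same
initial value $X_0\in L^p(\Omega,\cF_0,\bbP)$, where $p\in[2,\infty)$.
\end{assumption}

As in \cite{CKP}, the theorems are statements about given solutions. We
use no existence theory and assume no moment bounds on the solutions.

For $f\in E$ and a progressively measurable process $Z=(Z^1,Z^2)$ with
bounded paths in $\bbR^m\times\bbR^{m\times d}$, define the bilinear
pairing
\[
  \pair{f}{Z} := \int_0^T f_1(u)Z^1_u\dd u+\int_0^T f_2(u)Z^2_u\dd W_u .
\]
Equation \eqref{eq:SVE} then reads $X_t=X_0+\pair{K(t)}{F(X)}$. By
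Lemma~\ref{lem:BDG} and Minkowski's integral inequality in $L^p(\Omega)$
and $L^{p/2}(\Omega)$,
\[
  \|\pair{f}{Z}\|_p\le\int_0^T|f_1(u)|\,\|Z_u\|_p\dd u
  +B_p\biggl(\int_0^T|f_2(u)|^2\|Z_u\|_p^2\dd u\biggr)^{1/2},
\]
where $B_p\ge1$. Hence, if $f$ vanishes a.e.\ on $(t,T)$,
\begin{equation}\label{eq:pair}
  \|\pair{f}{Z}\|_p\le B_p\|f\|_E\sup_{u\le t}\|Z_u\|_p .
\end{equation}

\section{Dependence on the kernel in H\"older norms}\label{sec:stab}

\subsection{A doubling lemma}

For $\alpha\in(0,1]$ and $\eta>0$, put
$n:=\lceil T(2B_pL\eta)^{1/\alpha}\rceil$, so that
\begin{equation}\label{eq:n}
  B_pL\eta\,(T/n)^\alpha\le\tfrac12 .
\end{equation}

\begin{lemma}\label{lem:doubling}
Let $K$ be a kernel with $[K]_\alpha\le\eta$, let $Z$ be continuous and
adapted, and let $a\in[0,\infty)$. Suppose that for each $t\in[0,T]$
there is a random variable $A_t\ge0$ with $\|A_t\|_p\le a$ and
\begin{equation}\label{eq:hyp}
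  |Z_t|\le A_t+L\,|\pair{K(t)}{Z}|\qquad\text{a.s.}
\end{equation}
Then $\sup_{t\le T}\|Z_t\|_p\le2^na$.
\end{lemma}

\begin{proof}
Suppose first that $Z$ is bounded; here we only need it to be
progressively measurable. The function
$y(t):=a+L\sup_{v\le t}\|\pair{K(v)}{Z}\|_p$ is finite by
\eqref{eq:pair}, satisfies $y(0)=a$, and dominates
$\sup_{u\le t}\|Z_u\|_p$ by \eqref{eq:hyp}. For
$s\le v\le t=s+T/n$, \eqref{eq:pair} and \eqref{eq:n} give
\[
  L\,\|\pair{K(v)-K(s)}{Z}\|_p\le\tfrac12y(t).
\]
Thus $y(t)\le y(s)+\frac12y(t)$, that is, $y(t)\le2y(s)$. After $n$ steps
we obtain $y(T)\le2^na$.

In general, let $\zeta:=\inf\{t:|Z_t|\ge R\}$, with
$\inf\emptyset=\infty$. The bounded process $Z^R_t:=Z_t\ind{\{t<\zeta\}}$
also satisfies \eqref{eq:hyp}. Indeed, stopping the integrals shows that
$\pair{K(t)}{Z^R}=\pair{K(t)}{Z}$ a.s.\ on $\{t<\zeta\}$, and $Z^R_t=0$
elsewhere. Let $R\to\infty$ and use Fatou's lemma.
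\end{proof}

\subsection{Differences of solutions}

\begin{theorem}\label{thm:stab}
Let $X$ and $\hX$ be solutions with kernels $K$ and $\hK$, where
$[K]_\alpha\le\eta$ and $[\hK]_\alpha\le\eta$. Then, for every
$\beta\in[0,\alpha]$,
\begin{equation}\label{eq:stab}
  [X-\hX]_{\beta,p}\le C_0\,\|F(X_0)\|_p\,[K-\hK]_\beta,
  \qquad C_0:=2^nB_p\bigl(1+2^nB_pL\eta T^\alpha\bigr).
\end{equation}
\end{theorem}

\begin{proof}
We have $|F(\hX_t)|\le|F(X_0)|+L|\pair{\hK(t)}{F(\hX)}|$, so
Lemma~\ref{lem:doubling} gives
\[
  \sup_{t\le T}\|F(\hX_t)\|_p\le\Phi:=2^n\|F(X_0)\|_p .
\]
With $\Delta:=K-\hK$ and $Z:=F(X)-F(\hX)$, bilinearity yields
\begin{equation}\label{eq:split}
  X_t-\hX_t=\pair{\Delta(t)}{F(\hX)}+\pair{K(t)}{Z}.
\end{equation}
Since $|Z_t|\le L|X_t-\hX_t|$, the lemma applies again, now with
$A_t=L|\pair{\Delta(t)}{F(\hX)}|$. By \eqref{eq:pair} and
\eqref{eq:norms}, it gives
\[
  \sup_{t\le T}\|Z_t\|_p\le2^nLB_p\Phi\,T^\beta[\Delta]_\beta .
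\]
Finally, take increments in \eqref{eq:split} and use \eqref{eq:pair}:
\[
  [X-\hX]_{\beta,p}
  \le B_p\Phi\,[\Delta]_\beta
     +B_p\,\eta T^{\alpha-\beta}\sup_{t\le T}\|Z_t\|_p .
\]
The last two displays prove \eqref{eq:stab}.
\end{proof}

\begin{remark}\label{rem:C0}
Under \cite[Assumptions~2.4 and~3.4]{CKP}, all kernels satisfy
$[K]_\alpha\le4\eta_T$. Take $\beta=0$ and replace $T$ by $t\le T$. As
$C_0$ is non-decreasing in $T$,
\[
  \|X_t-\hX_t\|_p
  \le2C_0\|F(X_0)\|_p\sup_{v\le t}\|K(v)-\hK(v)\|_E ,
\]
which is \cite[Theorem~3.8]{CKP}.
\end{remark}

\subsection{Convolution kernels}

Let $r\in[1,\infty)$ and $\beta\in[0,1]$. With $k\in L^r(0,T)$ we
associate the path $k^\sharp(t):=k(t-\cdot)\ind{(0,t)}$ in $L^r(0,T)$ and
the quantity
\[
  \cN_{r,\beta}(k):=\sup_{0<t\le T}t^{-\beta}\|k\|_{L^r(0,t)} ,
\]
which is subadditive and increases with $|k|$. The convolution kernel
given by $k_1$ and $k_2$ is $K=(k_1^\sharp,k_2^\sharp)$, where $r=j$ in
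the $j$-th component. For $0\le s<t\le T$ and $\tau:=t-s$,
\begin{equation}\label{eq:incr}
  \|k^\sharp(t)-k^\sharp(s)\|_{L^r}^r
  =\int_0^\tau|k(v)|^r\dd v+\int_0^s|k(v+\tau)-k(v)|^r\dd v .
\end{equation}

\begin{lemma}\label{lem:mono}
If $k\in L^r(0,T)$ is non-negative and non-increasing outside a null set,
then $[k^\sharp]_\beta\le2\,\cN_{r,\beta}(k)$.
\end{lemma}

\begin{proof}
Since $(x-y)^r\le x^r-y^r$ for $x\ge y\ge0$, the last integral in
\eqref{eq:incr} is at most
$\int_0^sk^r-\int_\tau^tk^r\le\int_0^\tau k^r$.
\end{proof}

The next corollary contains \cite[Theorem~3.15]{CKP}. It is not needed
for Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:conv}
Let $\alpha,\beta\in(0,1]$ and $\eta,\eta',\theta>0$. For $j\in\{1,2\}$,
let $k_j,\hk_j$ be non-negative and non-increasing outside a null set,
with $\cN_{j,\alpha}(k_j),\,\cN_{j,\alpha}(\hk_j)\le\eta$. Suppose that
$\Delta_j:=k_j-\hk_j$ is weakly differentiable on $(0,T)$ and
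\[
  \cN_{j,\beta}(\Delta_j)\le\theta,\qquad
  \|\Delta_j'\|_{L^j(u,T)}\le\theta g(u)\quad\text{for a.e.\ }u\in(0,T),
\]
where $\cN_{1,\beta}(g)\le\eta'$. Then solutions $X,\hX$ with these
convolution kernels satisfy
\[
  \|X-\hX\|_{C^{\alpha\wedge\beta}([0,T];L^p(\Omega))}\le C\theta,
  \qquad
  \|X-\hX\|_{L^p(\Omega;C^\nu([0,T]))}\le C_\nu\theta,
\]
the latter for $0\le\nu<(\alpha\wedge\beta)-1/p$. The constants do not
depend on $\theta$, and depend on the kernels only through
$\alpha,\beta,\eta,\eta'$.
\end{corollary}

\begin{proof}
Lemma~\ref{lem:mono} gives $[K]_\alpha,[\hK]_\alpha\le4\eta$. By
Minkowski's integral inequality,
\[
  \|\Delta_j(\cdot+\tau)-\Delta_j\|_{L^j(0,s)}
  \le\int_0^\tau\|\Delta_j'\|_{L^j(u,T)}\dd u\le\eta'\theta\tau^\beta ,
\]
so $[K-\hK]_\beta\le2(1+\eta')\theta$ by \eqref{eq:incr}. Apply
Theorem~\ref{thm:stab} with the exponent $\alpha\wedge\beta$, together
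with \eqref{eq:norms} and Lemma~\ref{lem:KC}.
\end{proof}

\section{Sinc quadrature for the fractional kernel}\label{sec:sinc}

Fix $c\in(0,\pi^2)$; in the notation of \cite{CKP}, $c=\pi^2-\delta$. For
$\gamma,h,t>0$, let
\begin{equation}\label{eq:series}
  k_\gamma(t):=t^{-\gamma},\qquad
  S_\gamma(t):=\frac{h}{\Gamma(\gamma)}\sum_{\ell\in\bbZ}
     e^{\gamma\ell h}\exp\bigl(-te^{\ell h}\bigr).
\end{equation}
For $M^-,M^+\in\bbN$, the \emph{sinc approximation} $\hk_\gamma$ is the
part of this series with $-M^-\le\ell\le M^+$.

\subsection{Relative error of the infinite series}

The following estimate and its proof are those of \cite[Section~2]{BM}
and \cite[Theorem~1]{McLean}. The same bound appears in
\cite[Proposition~4.1]{CKP}.

\begin{proposition}\label{prop:BM}
For all $\gamma,h>0$, we have on $(0,\infty)$
\[
  |S_\gamma-k_\gamma|\le\eps_\gamma k_\gamma,\qquad
  \eps_\gamma:=\frac{2\,[\cos(c/(2\pi))]^{-\gamma}}{e^{c/h}-1}.
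\]
\end{proposition}

\begin{proof}
Let $g(x):=\exp(\gamma x-e^x)/\Gamma(\gamma)$. The function
$G(x):=h\sum_{\ell\in\bbZ}g(x+\ell h)$ is continuous and $h$-periodic,
and $G(\log t)=t^\gamma S_\gamma(t)$. Its Fourier coefficient at the
frequency $\omega=2\pi l/h$, $l\in\bbZ$, is
\[
  G_l=\int_\bbR g(x)e^{-i\omega x}\dd x
     =\frac{\Gamma(\gamma-i\omega)}{\Gamma(\gamma)} .
\]
In particular, $G_0=1$. The formula
$\Gamma(z)=w^z\int_0^\infty e^{-wu}u^{z-1}\dd u$, for
$\operatorname{Re}z>0$, extends from $w>0$ to $\operatorname{Re}w>0$ by
analyticity. Taking $w=e^{i\varphi}$ with $|\varphi|<\pi/2$ gives
$|G_l|\le e^{\varphi\omega}(\cos\varphi)^{-\gamma}$. For $l\ne0$, choose
$\varphi=-\operatorname{sgn}(l)\,c/(2\pi)$, so that
$e^{\varphi\omega}=e^{-c|l|/h}$. Hence the Fourier series of $G$
converges absolutely, and $|G-1|\le\sum_{l\ne0}|G_l|\le\eps_\gamma$.
\end{proof}

\subsection{Error of the truncated series in H\"older norms}

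\begin{theorem}\label{thm:sinc}
Let $r\in[1,\infty)$, $\gamma\in(0,1/r)$, $\beta\in[0,1/r-\gamma)$ and
$h_0>0$, and put $\mu:=1/r-\gamma-\beta$. There is a constant $C$ such
that, for all $h\in(0,h_0]$ and $M^\pm\in\bbN$, the paths
$k_\gamma^\sharp$ and $\hk_\gamma^\sharp$ in $L^r(0,T)$ satisfy
\begin{align}
  [k_\gamma^\sharp]_{1/r-\gamma}+[\hk_\gamma^\sharp]_{1/r-\gamma}
  &\le C, \label{eq:uniform}\\
  [k_\gamma^\sharp-\hk_\gamma^\sharp]_\beta
  &\le C\bigl(e^{-c/h}+e^{-\gamma M^-h}+e^{-\mu M^+h}\bigr).
  \label{eq:error}
\end{align}
\end{theorem}

\begin{proof}
Write $k:=k_\gamma$, $\hk:=\hk_\gamma$, $\cN:=\cN_{r,\beta}$ and
$\eps:=\eps_{\gamma+1}$. Then
$\eps_\gamma\le\eps\le Ce^{-c/h}$ for $h\le h_0$. All terms of
\eqref{eq:series} are positive, and differentiating a term raises
$\gamma$ by one. Thus Proposition~\ref{prop:BM}, for $\gamma$ and for
$\gamma+1$, gives
\begin{equation}\label{eq:key}
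  0\le\hk\le S_\gamma\le(1+\eps)k,\qquad
  0\le-\hk'\le\gamma S_{\gamma+1}\le-(1+\eps)k' .
\end{equation}
So $k$, $\hk$ and $R:=(1+\eps)k-\hk$ are all non-negative and
non-increasing. Since $\|k\|_{L^r(0,t)}$ is a constant multiple of
$t^{1/r-\gamma}$, Lemma~\ref{lem:mono} yields \eqref{eq:uniform}, and
$\cN(k)<\infty$. Moreover, $k-\hk=R-\eps k$, and
$R\le2\eps k+(S_\gamma-\hk)$ because $S_\gamma\ge(1-\eps)k$. By
Lemma~\ref{lem:mono} again,
\[
  [k^\sharp-\hk^\sharp]_\beta\le2\cN(R)+2\eps\cN(k)
  \le6\eps\,\cN(k)+2\,\cN(S_\gamma-\hk).
\]
It remains to sum the omitted exponentials. For $\rho>0$ and $0<t\le T$,
\[
  \|e^{-\rho\,\cdot}\|_{L^r(0,t)}\le(t\wedge\rho^{-1})^{1/r}
  \le t^\beta\,(T\wedge\rho^{-1})^{\gamma+\mu}.
\]
Using $h\sum_{\ell>M}e^{-a\ell h}\le a^{-1}e^{-aMh}$ for $a>0$, we obtain
\begin{align*}
  \Gamma(\gamma)\,\cN(S_\gamma-\hk)
  &\le T^{\gamma+\mu}\,h\sum_{\ell>M^-}e^{-\gamma\ell h}
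     +h\sum_{\ell>M^+}e^{-\mu\ell h}\\
  &\le\frac{T^{\gamma+\mu}}{\gamma}\,e^{-\gamma M^-h}
     +\frac1\mu\,e^{-\mu M^+h},
\end{align*}
which proves \eqref{eq:error}.
\end{proof}

\section{Markovian approximations for fractional Volterra equations}
\label{sec:markov}

\subsection{The sinc-Markovian scheme}

We use the kernels and truncation levels of \cite[Assumption~5.3]{CKP}.

\begin{assumption}\label{ass:scheme}
Let $H_1\in(-\frac12,\frac12)$, $H_2\in(0,\frac12)$, $c\in(0,\pi^2)$ and
$h_0>0$. Put $\alpha:=(H_1+\frac12)\wedge H_2$ and fix
$\beta\in[0,\alpha)$. For $j\in\{1,2\}$ and $h\in(0,h_0]$, set
\[
  \gamma_j:=\tfrac12-H_j,\quad
  \mu_j:=\tfrac1j-\gamma_j-\beta,\quad
  M_j^-:=\Bigl\lceil\frac{c}{\gamma_jh^2}\Bigr\rceil,\quad
  M_j^+:=\Bigl\lceil\frac{c}{\mu_jh^2}\Bigr\rceil .
\]
Let $K$ be the convolution kernel given by $k^{H_1},k^{H_2}$ in
\eqref{eq:frac}. Let $\hK^h$ be the one given by the functions
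$\hk_{\gamma_j}/\Gamma(H_j+\frac12)$, with step size $h$ and truncation
levels $M_j^\pm$.
\end{assumption}

The $j$-th component of $\hK^h$ comes from a sum of
$N_j:=M_j^-+M_j^++1$ exponentials. The associated system of stochastic
differential equations is written out in \cite{AK,CKP}; it plays no role
in the proof.

\subsection{Strong convergence in H\"older norms}

The following theorem contains \cite[Theorem~5.11]{CKP} for $\beta>0$ and
\cite[Theorem~5.7]{CKP} for $\beta=0$. The condition $p>1/\alpha$ in
those statements is not needed.

\begin{theorem}\label{thm:main}
Let Assumptions~\ref{ass:coef} and~\ref{ass:scheme} hold, and let $X$ and
$\hX^h$ be solutions with kernels $K$ and $\hK^h$. There is a constant
$C$ such that, for all $h\in(0,h_0]$ and $q\in[1,p]$,
\begin{equation}\label{eq:main}
  \|X-\hX^h\|_{C^\beta([0,T];L^p(\Omega))}
  +\|X-\hX^h\|_{L^p(\Omega;L^q(0,T))}\le Ce^{-c/h}.
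\end{equation}
If $0\le\nu<\beta-1/p$, there is a constant $C_\nu$ such that, for all
$h\in(0,h_0]$,
\begin{equation}\label{eq:mainpath}
  \|X-\hX^h\|_{L^p(\Omega;C^\nu([0,T]))}\le C_\nu e^{-c/h}.
\end{equation}
\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:sinc} with $(r,\gamma)=(j,\gamma_j)$ for $j=1,2$,
and note that $\alpha=\min_j(1/j-\gamma_j)$. By \eqref{eq:uniform} and
\eqref{eq:norms}, $[K]_\alpha$ and $[\hK^h]_\alpha$ are bounded by some
$\eta$ independent of $h$. Since $\gamma_jM_j^-h\ge c/h$ and
$\mu_jM_j^+h\ge c/h$, \eqref{eq:error} gives
$[K-\hK^h]_\beta\le Ce^{-c/h}$. Theorem~\ref{thm:stab} now shows that
$D:=X-\hX^h$ satisfies
\[
  [D]_{\beta,p}\le Ce^{-c/h}.
\]
As $D_0=0$, this bounds the first term of \eqref{eq:main} by
\eqref{eq:norms}, and gives \eqref{eq:mainpath} by Lemma~\ref{lem:KC}. By
H\"older's inequality in time and Fubini's theorem, the second term of
\eqref{eq:main} is at most $(1\vee T)\sup_{t\le T}\|D_t\|_p$.
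\end{proof}

\begin{remark}
Since $N_j\le ch^{-2}(\gamma_j^{-1}+\mu_j^{-1})+3$, we have, for
$j\in\{1,2\}$,
\[
  e^{-c/h}\le\exp\bigl(-a_j\sqrt{N_j-3}\,\bigr),\qquad
  a_j:=\sqrt{\frac{c\,\gamma_j\mu_j}{\gamma_j+\mu_j}} .
\]
These are the rates of \cite[Remarks~5.8 and~5.12]{CKP}.
\end{remark}

\subsection{The pathwise exponent}

The proof of the main theorem is complete. We add that the loss of $1/p$
in \eqref{eq:mainpath} can be removed without requiring more moments of
$X_0$, by the standard device of localizing on the initial value.

\begin{proposition}
In the setting of Theorem~\ref{thm:stab}, let $0\le\nu<\beta$. Then
\[
  \|X-\hX\|_{L^p(\Omega;C^\nu([0,T]))}
  \le C\bigl(1+\|F(X_0)\|_p\bigr)[K-\hK]_\beta ,
\]
where $C$ depends only on $p,\alpha,\beta,\nu,\eta,L,T$ and the
dimensions. In particular, \eqref{eq:mainpath} holds for all
$\nu\in[0,\beta)$.
\end{proposition}

\begin{proof}
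Choose $q\ge p$ with $\nu<\beta-1/q$, and let
$\Omega_i:=\{i-1\le|F(X_0)|<i\}$ for $i\in\bbN$. Since
$\Omega_i\in\cF_0$, we have
$\ind{\Omega_i}\pair{f}{Z}=\pair{f}{\ind{\Omega_i}Z}$. We may therefore
multiply all processes in the proof of Theorem~\ref{thm:stab} by
$\ind{\Omega_i}$ and run that proof in $L^q(\Omega)$. This gives
\[
  [\ind{\Omega_i}(X-\hX)]_{\beta,q}
  \le C\,i\,\bbP(\Omega_i)^{1/q}[K-\hK]_\beta .
\]
Put $V:=\|X-\hX\|_{C^\nu([0,T])}$. By H\"older's inequality and
Lemma~\ref{lem:KC},
\[
  \|\ind{\Omega_i}V\|_p
  \le\bbP(\Omega_i)^{1/p-1/q}\|\ind{\Omega_i}V\|_q
  \le C\,i\,\bbP(\Omega_i)^{1/p}[K-\hK]_\beta .
\]
Sum the $p$-th powers over $i$, using $i\le1+|F(X_0)|$ on $\Omega_i$.
\end{proof}

\appendix

\section{Auxiliary inequalities}\label{app:ineq}

The first inequality follows by applying
\cite[Chapter~IV, Theorem~4.1]{RY} to each component. The second is
\cite[Chapter~I, Theorem~2.1]{RY}, with the bound obtained in its proof.

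\begin{lemma}[Burkholder--Davis--Gundy]\label{lem:BDG}
For $p\in[2,\infty)$ there is a constant $B_p\ge1$, depending at most on
$p$ and the dimensions, such that every progressively measurable
$\bbR^{m\times d}$-valued process $\Psi$ with
$\int_0^T|\Psi_u|^2\dd u<\infty$ a.s.\ satisfies
\[
  \biggl\|\int_0^T\Psi_u\dd W_u\biggr\|_p
  \le B_p\biggl\|\int_0^T|\Psi_u|^2\dd u\biggr\|_{p/2}^{1/2}.
\]
\end{lemma}

\begin{lemma}[Kolmogorov--Chentsov]\label{lem:KC}
Let $p\in[2,\infty)$, $\beta\in(0,1]$ and $0\le\nu<\beta-1/p$. There is a
constant $C=C(p,\beta,\nu,T)$ such that every continuous $\bbR^m$-valued
process $Y$ with $Y_0=0$ satisfies
$\|Y\|_{L^p(\Omega;C^\nu([0,T]))}\le C\,[Y]_{\beta,p}$.
\end{lemma}

\end{document}
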